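\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\V}{\mathcal V}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\i}{\mathrm{i}}
\newcommand{\loc}{\mathrm{loc}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A\arabic{assumption}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Optimal refreshment of the zigzag process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The one-dimensional zigzag process preserves its target distribution for every choice of a position dependent refreshment intensity. We determine how far this freedom can improve convergence in $L^2$. For every log-concave target, an explicit intensity built from the hazard rate attains the largest exponential rate that any Markov process of unit speed can have. If the tails are lighter than exponential this rate is infinite, and the spectrum of the generator is $\{0\}$. For the standard Gaussian the distance to equilibrium is $\exp(-t^2/16+O(t))$.
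A converse is obtained for all targets with Gaussian-type tails. The spectral gap can be made arbitrarily large if and only if the distribution function or the survival function of the target is log-concave. Every intensity of at most linear growth, other than the hazard intensity and its mirror image, has a finite gap.

\medskip\noindent
\emph{MSC2020:} 60J25, 47A10, 34A55.\\
\emph{Keywords:} zigzag process, spectral gap, refreshment, hazard rate, optimal damping, inverse spectral problem.
\end{abstract}

\section{Introduction}

Piecewise deterministic Markov processes are now a standard alternative to reversible chains in Monte Carlo simulation, and the \emph{zigzag process} \cite{BR17,BFR19} is among the most studied of them. In one dimension it is a Markov process $(X(t),\Theta(t))$ in $E:=\R\times\{-1,+1\}$. The position moves with velocity $\Theta$, and while $\Theta=\pm1$ the velocity changes sign at rate $\lambda^\pm(X(t))$. A probability density $e^{-U}$, with a uniformly distributed velocity, is stationary if
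\begin{equation}\label{eq:rates}
\lambda^\pm(x)=\big(\pm U'(x)\vee0\big)+r(x).
\end{equation}
The function $r\ge0$ is the \emph{refreshment intensity}. It has no effect on the target, so it may be chosen to make the process converge as fast as possible. This paper is about that choice.

For time averages the best choice is $r=0$, since the asymptotic variance increases with $r$ \cite{BD17,AL21}. For the law of the process the situation is different. Miclo and Monmarch\'e \cite{MM13} computed the $L^2$ distance to equilibrium for the uniform target on the circle and found a positive optimal constant $r$. Bierkens and Verduyn Lunel \cite{BVL} characterized the spectrum for unimodal targets and $r=0$. They obtained the gap $0.4257$ for the standard Gaussian, and observed numerically that a small constant refreshment increases it. Quantitative bounds for positive refreshment have been obtained by coupling \cite{FGM16} and by hypocoercivity \cite{ADNR21,LW22,EGHLM25,LL26}. These bounds give finite exponential rates. They leave open what the best function $r$ is, how much it gains, and for which targets.

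We show that the gain is often infinite, and for Gaussian-type tails we determine exactly when. Let $h(x)=e^{-U(x)}/\int_x^\infty e^{-U}$ be the \emph{hazard rate} of the target, and take
\begin{equation}\label{eq:hazardrates}
\lambda^+=h,\qquad \lambda^-=h'/h .
\end{equation}
These rates are of the form \eqref{eq:rates} precisely when $h$ is non-decreasing, which is the case for all log-concave targets. We prove that the generator is then triangular after an isometric change of variables, so that the semigroup $P(t)$ can be written down. If for instance $U''\ge m>0$, and $\Pi$ denotes the projection onto the constants, then
\begin{equation}\label{eq:intro}
\|P(t)-\Pi\|\le 3\Big(1+\frac{mt^2}{8}\Big)e^{-mt^2/16},\qquad t\ge0 .
\end{equation}
Thus the whole non-zero spectrum has disappeared. To our knowledge no zigzag process on the line was known to converge faster than exponentially. The closest precedent is a singular damping of the string equation on an interval, found by Castro and Cox \cite{CC01}; see Section~\ref{sec:wave}.

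The harder part of the paper is the converse. For targets with Gaussian-type tails, unimodal or not, we show that a sequence of intensities whose spectral gaps tend to infinity can accumulate only at \eqref{eq:hazardrates} or at its mirror image. Hence the optimizers are known explicitly, and the gap is bounded over all intensities whenever neither of the two is non-negative.

The paper is organized as follows. Notation and assumptions are collected in Section~\ref{sec:notation}. In Section~\ref{sec:hazard} we compute the semigroup for the rates \eqref{eq:hazardrates} (Theorem~\ref{thm:decay}) and deduce the optimal rate of convergence for every log-concave target (Theorem~\ref{thm:optimal}). The converse is Theorem~\ref{thm:main} in Section~\ref{sec:converse}. Section~\ref{sec:examples} contains examples, including some in higher dimensions, and Section~\ref{sec:discussion} relates the results to earlier work. Two technical lemmas are proved in the appendix.

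\section{Notation and assumptions}\label{sec:notation}

\subsection{Notation}

Throughout, $U\in C^1(\R)$, the function $w:=e^{-U}$ is a probability density, and $r:\R\to[0,\infty)$ is continuous. Let $\nu(dx)=w(x)\,dx$, and let $\mu$ be the product of $\nu$ and the uniform law on $\{-1,+1\}$. We write
\[
a:=\lambda^++\lambda^-=|U'|+2r,\qquad\text{and note that}\quad \lambda^+-\lambda^-=U'.
\]
For $f:E\to\C$ put $f^\pm=f(\cdot,\pm1)$, $f_0=\frac12(f^++f^-)$ and $f_1=\frac12(f^+-f^-)$. By \cite[Theorem 3.6]{BVL} the operator
\[
(Lf)^\pm=\pm\partial_xf^\pm+\lambda^\pm(f^\mp-f^\pm),\qquad
\mathcal D(L)=\{f\in L^2(\mu)\cap W^{1,2}_{\loc}(E):Lf\in L^2(\mu)\},
\]
generates a strongly continuous contraction semigroup $(P(t))_{t\ge0}$ in $L^2(\mu)$. It commutes with $\Pi f:=\mu(f)$. In terms of $f_0$ and $f_1$,
\begin{equation}\label{eq:evenodd}
(Lf)_0=w^{-1}(wf_1)',\qquad (Lf)_1=f_0'-af_1 .
\end{equation}
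The \emph{spectral gap} and the \emph{rate of convergence} are
\[
\kappa(r):=\inf\{-\Re\gamma:\gamma\in\sigma(L),\ \gamma\ne0\},\qquad
\omega(r):=-\lim_{t\to\infty}\frac1t\log\|P(t)-\Pi\|,
\]
where $\inf\emptyset=\infty$. One always has $\omega(r)\le\kappa(r)$.

Let $G(x)=\int_{-\infty}^xw$ be the distribution function and $S=1-G$ the survival function. The hazard rate $h=w/S$ satisfies $h'=h(h-U')$. Define the \emph{hazard intensities}
\begin{equation}\label{eq:rpm}
r_+:=\frac wS-(U'\vee0),\qquad r_-:=\frac wG-(-U'\vee0).
\end{equation}
The choice $r=r_+$ gives the rates \eqref{eq:hazardrates}. The reflection $(x,\theta)\mapsto(-x,-\theta)$, applied to both the target and the process, interchanges $r_+$ and $r_-$. So each statement about $r_+$ and $S$ has a mirror image about $r_-$ and $G$.

\subsection{Assumptions on the potential function}

\begin{assumption}[Increasing hazard rate]\label{ass:ifr}
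The function $h$ is non-decreasing.
\end{assumption}

Equivalent formulations are that $S$ is log-concave, that $U'\le h$, and that $r_+\ge0$. The assumption holds if $U$ is convex, because then $S(x)\le w(x)/U'(x)$ wherever $U'(x)>0$.

\begin{assumption}[Gaussian-type tails]\label{ass:tails}
$U\in C^2(\R)$, and there are $0<m\le M$ and $x_*$ such that $m\le U''(x)\le M$ for $|x|\ge x_*$.
\end{assumption}

Under Assumption~\ref{ass:tails} we call $r$ \emph{admissible} if $r(x)\le C(1+|x|)$ for some constant $C$, which may depend on $r$. This is the growth condition of \cite{BVL}. By \cite[Lemma 3.7 and Theorem 3.9]{BVL}, the resolvent of $L$ is then compact, and $f'$ and $U'f$ belong to $L^2(\mu)$ for $f\in\mathcal D(L)$. Since $U''$ is bounded,
\[
\frac1{h(x)}=\int_0^\infty e^{U(x)-U(x+y)}\,dy\ge\frac c{1+|x|}.
\]
Hence $r_+$, and likewise $r_-$, is admissible whenever it is non-negative.

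\section{The zigzag semigroup with hazard refreshment}\label{sec:hazard}

\subsection{A normal form for the generator}

For $f\in L^2(\mu)$ define
\[
Hf(x):=\frac1{S(x)}\int_x^\infty f_0\,d\nu,\qquad (Wf)^\pm:=\sqrt{w/2}\,(f^\pm-Hf).
\]
We regard $Wf$ as a vector with two components. The first assertion below is the variance identity of Efron and Johnstone \cite{EJ90}.

\begin{lemma}\label{lem:normal}
For $f\in L^2(\mu)$ we have $\|Wf\|_{L^2(\R;\C^2)}=\|f-\Pi f\|_{L^2(\mu)}$. For any $r$ and any $f\in\mathcal D(L)$,
\begin{equation}\label{eq:normal}
WLf=\begin{pmatrix}\partial_x-a/2&\lambda^+-h\\ \lambda^-+h&-\partial_x-a/2\end{pmatrix}Wf .
\end{equation}
\end{lemma}

\begin{proof}
We have $(Hf)'=h(Hf-f_0)$, and therefore
\[
(S|Hf|^2)'=w\big(|f_0-Hf|^2-|f_0|^2\big).
\]
The function $S|Hf|^2$ tends to $|\mu(f)|^2$ at $-\infty$ and, by the Cauchy--Schwarz inequality, to $0$ at $+\infty$. Integrating and adding $\int|f_1|^2\,d\nu$ gives the first assertion.

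If $f\in\mathcal D(L)$, then $wf_1$ and its derivative are integrable by \eqref{eq:evenodd}. So $wf_1$ vanishes at infinity and $HLf=-hf_1$. With $g^\pm=f^\pm-Hf$ we find
\begin{align*}
(Lf)^+-HLf&=\phantom{-}\partial_xg^+-hg^-+\lambda^+(g^--g^+),\\
(Lf)^--HLf&=-\partial_xg^-+hg^++\lambda^-(g^+-g^-).
\end{align*}
Multiply by $\sqrt{w/2}$ and use $\sqrt w\,\partial_xg=(\partial_x+U'/2)(\sqrt w\,g)$ to obtain \eqref{eq:normal}.
\end{proof}

\subsection{The semigroup and its decay}

For $r=r_+$ the upper right entry of \eqref{eq:normal} vanishes and the lower left entry equals $a$. For $y\le x$ write $\Gamma(y,x):=\exp(-\frac12\int_y^xa)$.

\begin{theorem}[Hazard refreshment]\label{thm:decay}
Suppose Assumption~\ref{ass:ifr} holds and $r=r_+$. Let $f\in L^2(\mu)$, $v=Wf$ and $v_t=WP(t)f$. Then
\begin{equation}\label{eq:explicit}
\begin{aligned}
v_t^+(x)&=\Gamma(x,x+t)\,v^+(x+t),\\
v_t^-(x)&=\Gamma(x-t,x)\,v^-(x-t)+\frac12\int_{x-t}^{x+t}a(y)\Gamma(y,x)\Gamma(y,z)\,v^+(z)\,dz,
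\end{aligned}
\end{equation}
where $y=(x+z-t)/2$. For all $s,t\ge0$,
\begin{equation}\label{eq:bound}
\|P(t)-\Pi\|\le3(1+st)\exp\Big(\int_\R\big((2s-|U'|)\vee0\big)\,dx-st\Big).
\end{equation}
In particular, if $|U'(x)|\to\infty$ as $|x|\to\infty$, then $\omega(r_+)=\infty$ and $\sigma(L)=\{0\}$.
\end{theorem}

\begin{proof}
For $f\in\mathcal D(L)$, Lemma~\ref{lem:normal} gives
\[
(\partial_t-\partial_x+a/2)v_t^+=0,\qquad(\partial_t+\partial_x+a/2)v_t^-=av_t^+ .
\]
Integrating the first equation and then the second along characteristics yields \eqref{eq:explicit}. The formula extends to $L^2(\mu)$ by density.

Let $\Lambda=\exp\int((2s-|U'|)\vee0)\,dx$, which we may assume finite, and put $\Gamma_s(y,x)=e^{s(x-y)}\Gamma(y,x)$. Since $a\ge|U'|$ we have $\Gamma_s\le\sqrt\Lambda$. So the two weighted shifts in \eqref{eq:explicit} have norm at most $\sqrt\Lambda\,e^{-st}$.

The integral operator has a non-negative kernel which is symmetric in $x$ and $z$. By Schur's test, and because $(x-y)+(z-y)=t$, its norm is at most
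\[
e^{-st}\sqrt\Lambda\,\sup_x\int_{x-t}^xa(y)\Gamma_s(y,x)\,dy .
\]
Now $a\Gamma_s=2\partial_y\Gamma_s+2s\Gamma_s$, so the last integral is at most $2+2st\sqrt\Lambda$. Adding the two contributions and using the isometry of Lemma~\ref{lem:normal} gives \eqref{eq:bound}. If $|U'|\to\infty$, then $\Lambda$ is finite for every $s$, which proves the last statement.
\end{proof}

If $U''\ge m>0$, the integral in \eqref{eq:bound} is at most $4s^2/m$, and the choice $s=mt/8$ gives \eqref{eq:intro}.

\subsection{The optimal rate for log-concave targets}

Finite speed limits the convergence of any process. This elementary obstruction is also used in \cite{MW26,LL26}. Consider a Markov semigroup $Q(t)$ with an invariant probability measure, and suppose that the state has a coordinate $X$ with stationary law $\nu$ which moves with speed at most one. We call this a \emph{unit speed sampler} of $\nu$. For $b\in\R$ let $f$ and $g$ be the indicators of $\{X>b+t\}$ and $\{X<b\}$. Then $\langle Q(t)f,g\rangle=0$, and consequently
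\begin{equation}\label{eq:speed}
\|Q(t)-\Pi\|\ge\sqrt{G(b)S(b+t)} .
\end{equation}

\begin{theorem}[Optimal rate]\label{thm:optimal}
Suppose $U$ is convex and let $u_\pm=\lim_{x\to\pm\infty}|U'(x)|\in(0,\infty]$. Then
\[
\omega(r_+)=\omega(r_-)=\tfrac12\min(u_+,u_-).
\]
No unit speed sampler of $\nu$, and in particular no zigzag process, has a larger rate of convergence in $L^2$.
\end{theorem}

\begin{proof}
The integral in \eqref{eq:bound} is finite for $2s<\min(u_+,u_-)$, which gives the lower bound on $\omega(r_\pm)$. For the upper bound use \eqref{eq:speed} with $b=0$ and with $b=-t$, and note that $t^{-1}\log S(t)\to-u_+$ and $t^{-1}\log G(-t)\to-u_-$.
\end{proof}

\section{Characterization of the optimal intensities}\label{sec:converse}

Assumption~\ref{ass:tails} is in force throughout this section. Our aim is the following result.

\begin{theorem}[Unbounded spectral gap]\label{thm:main}
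Suppose Assumption~\ref{ass:tails} holds. The following are equivalent.
\begin{itemize}
\item[(i)] The supremum of $\kappa(r)$ over all admissible $r$ is infinite.
\item[(ii)] There is an admissible $r$ for which $\sigma(L)=\{0\}$.
\item[(iii)] At least one of the functions $S$ and $G$ is log-concave.
\end{itemize}
Moreover, if $r_n$ are admissible and $\kappa(r_n)\to\infty$, then the measures $r_n\,dx$ have vague limit points, and each of these is $r_+\,dx$ or $r_-\,dx$. In particular, for admissible $r$ we have $\sigma(L)=\{0\}$ if and only if $r=r_+$ or $r=r_-$.
\end{theorem}

We first pass to a limiting intensity, which is a measure and has no spectrum. The eigenvalue equation has two distinguished solutions, one decaying at each end of the line, and both are entire in the spectral parameter. Absence of spectrum prevents them from being large at the same point of $\C$. This forces one of them to be a polynomial, which identifies the intensity.

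\subsection{A quadratic pencil}

Let $\V=\{u\in W^{1,2}(\R):xu\in L^2(\R)\}$ and $Bu=u'-\frac12U'u$. Norms and inner products without a subscript are now those of $L^2(\R)$. Partial integration gives
\[
\|Bu\|^2=\|u'\|^2+\int\big(\tfrac14U'^2+\tfrac12U''\big)|u|^2\,dx .
\]
The embedding $\V\subset L^2(\R)$ is compact and $B$ is injective on $\V$. So $\|Bu\|$ is equivalent to the natural norm of $\V$, and we use it as the Hilbert norm of $\V$. The space $C_c^\infty(\R)$ is dense in $\V$.

We allow $r\,dx$ to be replaced by a positive Radon measure $\rho$. Then $\lambda^\pm=(\pm U'\vee0)\,dx+\rho$ and $a=\lambda^++\lambda^-$ are measures as well. Define
\begin{equation}\label{eq:pencil}
T(\gamma)[u,v]:=\langle Bu,Bv\rangle+\gamma^2\langle u,v\rangle+\gamma\int u\bar v\,da,\qquad\gamma\in\C .
\end{equation}
Suppose the last form is compact on $\V$, as it is for admissible $r$. Then we identify $T(\gamma)$ with an operator on $\V$. It is a compact perturbation of the identity, and $T(0)=I$.

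\begin{lemma}\label{lem:pencil}
Let $r$ be admissible.
\begin{itemize}
\item[(i)] A number $\gamma\ne0$ is an eigenvalue of $L$ if and only if $T(\gamma)$ is not invertible.
\item[(ii)] $T(-s)\ge0$ for all real $s$ with $0\le s\le\kappa(r)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $u=\sqrt w\,f_1$. By \eqref{eq:evenodd} the equation $Lf=\gamma f$ is equivalent to
\begin{equation}\label{eq:ode}
\gamma\sqrt w\,f_0=Bu,\qquad-(\partial_x+\tfrac12U')Bu+\gamma^2u+\gamma au=0 .
\end{equation}
An eigenfunction thus gives a non-zero $u\in\V$ with $T(\gamma)u=0$. Conversely, such a $u$ defines an eigenfunction through \eqref{eq:ode}. The Fredholm alternative gives (i).

The bottom of the spectrum of the selfadjoint operator $T(-s)$ is continuous in $s$ and equals one at $s=0$. By (i) it does not vanish for $s<\kappa(r)$. This gives (ii).
\end{proof}

We record a consequence which points in the opposite direction to Theorem~\ref{thm:decay}.

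\begin{corollary}[Real eigenvalues]\label{cor:real}
Suppose that for $r=0$ the generator has a real eigenvalue $-s_0<0$. Then $\kappa(r)<s_0$ for every admissible $r\not\equiv0$. In particular, if $-s_0$ is a rightmost non-zero eigenvalue, then $r=0$ is the unique maximizer of the gap.
\end{corollary}

\begin{proof}
Let $u$ be the corresponding solution of \eqref{eq:ode}. Its zeros are isolated. For the intensity $r$ we therefore have $T(-s_0)[u,u]=-2s_0\int r|u|^2\,dx<0$. Now apply Lemma~\ref{lem:pencil}(ii).
\end{proof}

\subsection{Limits of refreshment intensities}

We call a positive Radon measure $\rho$ \emph{spectrum-free} if
\begin{equation}\label{eq:positive}
\int|u|^2\,da\le\frac1s\|Bu\|^2+s\|u\|^2\qquad\text{for all }u\in\V\text{ and }s>0,
\end{equation}
and $T(\gamma)$ is invertible for every $\gamma\in\C$. Inequality \eqref{eq:positive} says that $T(-s)\ge0$. It implies that the last form in \eqref{eq:pencil} is compact.

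\begin{lemma}\label{lem:limit}
If $r_n$ are admissible and $\kappa(r_n)\to\infty$, then $(r_n\,dx)$ is vaguely relatively compact and all its limit points are spectrum-free.
\end{lemma}

\begin{proof}
Let $a_n$ and $T_n$ correspond to $r_n$. By Lemma~\ref{lem:pencil}(ii), for each fixed $s$ inequality \eqref{eq:positive} holds for $a_n$ when $n$ is large. So the measures are locally bounded, uniformly in $n$. Suppose that $r_n\,dx\to\rho$ vaguely. Then \eqref{eq:positive} holds for the limit, first on $C_c^\infty(\R)$ and then on $\V$ by Fatou's lemma.

We claim that $T_n(\gamma)\to T(\gamma)$ in norm, locally uniformly in $\gamma$. It suffices to show that $\int u_n\bar v_n\,d(a_n-a)\to0$ whenever $u_n\to u$ and $v_n\to v$ weakly in $\V$. These sequences converge strongly in $L^2(\R)$. So \eqref{eq:positive} gives $\limsup_n\int|u_n-u|^2\,d(a_n+a)\le C/s$ for every $s$, and the same holds for $v_n$. We may thus replace $u_n,v_n$ by $u,v$. The forms are uniformly bounded on $\V$ and converge on $C_c^\infty(\R)$, which proves the claim.

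By the analytic Fredholm theorem, $T(\gamma)$ is invertible outside a discrete set. Given $\gamma_0$, choose a circle around $\gamma_0$ which avoids this set. Then $T_n^{-1}$ is uniformly bounded on the circle for large $n$. By Lemma~\ref{lem:pencil}(i) it is also holomorphic in the enclosed disc for large $n$. The maximum principle bounds $\|T_n(\gamma_0)^{-1}\|$ uniformly, so $T(\gamma_0)$ is invertible.
\end{proof}

Theorem~\ref{thm:main} is now reduced to the following statement, whose proof occupies the rest of the section.

\begin{proposition}[Rigidity]\label{prop:rigid}
If $\rho$ is spectrum-free, then $\rho=r_+\,dx$ or $\rho=r_-\,dx$.
\end{proposition}

We begin with two consequences of \eqref{eq:positive}.

\begin{lemma}\label{lem:apriori}
Suppose $\rho$ satisfies \eqref{eq:positive}.
\begin{itemize}
\item[(i)] For every $x_0$ there is a constant $C$ such that
\begin{equation}\label{eq:decayrho}
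\lambda^-([x,x+1])+\lambda^+([-x-1,-x])\le\frac C{1+|x|},\qquad x\ge x_0 .
\end{equation}
\item[(ii)] If $\rho(\{x_1\})\ge1$, then $\rho(\{x_1\})=1$, $\lambda^-$ vanishes on $(x_1,\infty)$, and $\lambda^+$ vanishes on $(-\infty,x_1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $u$ be real, Lipschitz and compactly supported, and let $x_1\in\R$. Since $2uBu=(u^2)'-U'u^2$, completing squares gives
\begin{equation}\label{eq:squares}
\begin{aligned}
0\le T(-s)[u,u]={}&\int_{x_1}^\infty(Bu+su)^2\,dx+\int_{-\infty}^{x_1}(Bu-su)^2\,dx+2s\big(1-\rho(\{x_1\})\big)u(x_1)^2\\
&-2s\int_{(x_1,\infty)}u^2\,d\lambda^--2s\int_{(-\infty,x_1)}u^2\,d\lambda^+ .
\end{aligned}
\end{equation}

(i) For large $x$ take $x_1=x-1$ and $2s=U'(x)$. Let $u$ be a translate of a fixed bump function, equal to one on $[x,x+1]$ and supported in $[x-1,x+2]$. Then $Bu+su=u'+(s-U'/2)u$ is bounded uniformly in $x$, because $U''$ is bounded. Hence $U'(x)\lambda^-([x,x+1])\le C$. The bound for $\lambda^+$ is the mirror image.

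(ii) Fix $A>0$ and $\chi\in C_c^\infty(\R)$ with $\chi=1$ on $[x_1-A,x_1+A]$. Take $u=\chi e^{U/2-s|x-x_1|}$. The two integrals of squares in \eqref{eq:squares} are at most $C_Ae^{-2sA}$. Therefore, for some $c_A>0$,
\[
2s\big(\rho(\{x_1\})-1\big)e^{U(x_1)}+c_As\,e^{-2sA}\Big(\lambda^-((x_1,x_1+A])+\lambda^+([x_1-A,x_1))\Big)\le C_Ae^{-2sA}.
\]
Let $s\to\infty$, and then $A\to\infty$.
\end{proof}

\subsection{The characteristic function}

From now on $\rho$ is spectrum-free. For $\gamma\in\C$ consider the system
\begin{equation}\label{eq:volterra}
\phi(x)=\frac1{w(x)}\int_x^\infty e^{-2\gamma(y-x)}w(y)p(y)\,dy,\qquad p(x)=1+2\gamma\int_{[x,\infty)}\phi\,d\lambda^- .
\end{equation}
For $x\ge x_0$ and $\gamma$ in a compact set, the first equation gives $|\phi(x)|\le C(1+|x|)^{-1}\sup_{y>x}|p(y)|$. By \eqref{eq:decayrho} the measure $(1+|x|)^{-1}\lambda^-$ is finite on $[x_0,\infty)$. So the Volterra iteration converges like an exponential series. It yields a solution which is entire in $\gamma$ and real for real $\gamma$, and for which $p(x)\to1$ and $U'(x)\phi(x)\to1$ as $x\to\infty$.

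Put $q:=p-2\gamma\phi$. The function $\phi$ is continuous, $p$ and $q$ are left-continuous, and
\begin{equation}\label{eq:system}
\phi'=(2\gamma+U')\phi-p,\qquad dp=(q-p)\,d\lambda^-,\qquad dq=2\gamma q\,dx+(q-p)\,d\lambda^+ .
\end{equation}
The mirror images are defined by
\[
\tilde\phi(x)=\frac1{w(x)}\int_{-\infty}^xe^{-2\gamma(x-y)}w(y)\tilde p(y)\,dy,\qquad\tilde p(x)=1+2\gamma\int_{(-\infty,x]}\tilde\phi\,d\lambda^+,
\]
and $\tilde q=\tilde p-2\gamma\tilde\phi$.

Let $u=\sqrt w\,e^{-\gamma x}\phi$ and $\tilde u=\sqrt w\,e^{\gamma x}\tilde\phi$. Then
\[
Bu=\sqrt w\,e^{-\gamma x}(\gamma\phi-p),\qquad B\tilde u=\sqrt w\,e^{\gamma x}(\tilde p-\gamma\tilde\phi),
\]
and \eqref{eq:system} shows that $u$ and $\tilde u$ solve the second equation in \eqref{eq:ode}. Their Wronskian $Z(\gamma):=uB\tilde u-\tilde uBu$ is therefore independent of $x$. At every $x$ which is not an atom of $\rho$,
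\begin{equation}\label{eq:Z}
Z(\gamma)=w\big(\phi\tilde p+\tilde\phi p-2\gamma\phi\tilde\phi\big),\qquad 2\gamma Z(\gamma)=w\big(p\tilde p-q\tilde q\big).
\end{equation}

\begin{remark}
For a unimodal target and $\rho=0$, evaluating \eqref{eq:Z} at the mode shows that $\gamma Z(\gamma)$ is a constant multiple of the characteristic function of \cite{BVL}.
\end{remark}

\begin{lemma}\label{lem:Z}
We have $Z\equiv1$, and all atoms of $\rho$ have mass less than one. If $x$ is not an atom, then for real $\gamma>0$ we have $p,\tilde p\ge1$ and $q,\tilde q>0$ at $x$, and
\begin{equation}\label{eq:asymp}
\frac qp\to0,\qquad\frac{\tilde q}{\tilde p}\to0,\qquad p\tilde p\sim\frac{2\gamma}{w(x)}\qquad\text{as }\gamma\to+\infty .
\end{equation}
\end{lemma}

\begin{proof}
If $Z(\gamma)=0$, then $u$ and $\tilde u$ are proportional. So $u$ and $u'$ have Gaussian decay at both ends, and $u$ is a non-zero element of the kernel of $T(\gamma)$. Hence $Z$ has no zeros. Also $Z(0)=S+G=1$.

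By Lemma~\ref{lem:growth}(i) and its mirror image, $Z$ has order at most two and is polynomially bounded on $\Re\gamma\ge0$. Hadamard's theorem gives $Z=\exp(c_1\gamma+c_2\gamma^2)$ with real $c_1,c_2$. The bounds on the imaginary axis and on the positive axis force $c_2=0$ and $c_1\le0$.

For $\gamma>0$ the iteration in \eqref{eq:volterra} preserves positivity. So $p-q=2\gamma\phi>0$, and $p$ is non-increasing in $x$ with $p\ge1$. By \eqref{eq:system},
\[
q(x)=\int_{[x,\infty)}e^{-2\gamma(y-x)}(p-q)(y)\,d\lambda^+(y).
\]
Thus $q>0$, and in turn $q(x)/p(x)\le\int_{[x,\infty)}e^{-2\gamma(y-x)}\,d\lambda^+(y)$. This tends to zero if $x$ is not an atom. The same applies to $\tilde q/\tilde p$. Now \eqref{eq:Z} gives $2\gamma Z\sim wp\tilde p\ge w$, which excludes $c_1<0$. Hence $Z\equiv1$ and \eqref{eq:asymp} holds.

Suppose finally that $\rho(\{x_1\})\ge1$. By Lemma~\ref{lem:apriori}(ii), as $x\downarrow x_1$ we have $p=1$ and $\tilde p\to1+2\gamma\tilde\phi(x_1)$, while $\tilde p=1$ to the left of $x_1$. So \eqref{eq:Z} gives
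\[
Z(\gamma)=w(x_1)\big(\phi+\tilde\phi\big)(x_1)=\int_\R e^{-2\gamma|y-x_1|}w(y)\,dy .
\]
This contradicts $Z\equiv1$.
\end{proof}

\subsection{Proof of the characterization}

\begin{proof}[Proof of Proposition~\ref{prop:rigid}]
\emph{Claim 1: at each $x$ which is not an atom, at least one of the pairs $(p,q)$ and $(\tilde p,\tilde q)$ consists of polynomials in $\gamma$.}

\emph{Proof of Claim 1.} Fix such an $x$ and write $Y=|p|+|q|$ and $\tilde Y=|\tilde p|+|\tilde q|$. We first show that
\begin{equation}\label{eq:min}
\min\big(Y(\gamma),\tilde Y(\gamma)\big)\le C(1+|\gamma|)^N,\qquad\gamma\in\C .
\end{equation}
If $|q|\le2|p|$ or $|\tilde q|\le2|\tilde p|$, this is Lemma~\ref{lem:growth}(ii) or its mirror image, which apply by Lemma~\ref{lem:Z}. In the remaining case \eqref{eq:Z} and $Z\equiv1$ give
\[
\frac{2|\gamma|}{w(x)}=|p\tilde p-q\tilde q|\ge\frac34|q\tilde q|\ge\frac13Y\tilde Y,
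\]
and \eqref{eq:min} follows again.

By Lemma~\ref{lem:growth}(i) both $Y$ and $\tilde Y$ are polynomially bounded on $\Re\gamma\ge0$. For large constants $C$ and $N$ define
\[
F(\gamma):=\log\Big(1\vee\frac{Y(\gamma)}{C|1-\gamma|^N}\Big)\quad\text{for }\Re\gamma\le0,\qquad F(\gamma):=0\quad\text{for }\Re\gamma\ge0 ,
\]
and define $\tilde F$ from $\tilde Y$ in the same way. The two definitions agree on the imaginary axis. Since $\log Y$ is subharmonic, $F$ is subharmonic on $\C$. It is also locally Lipschitz, invariant under complex conjugation, and $O(1+|\gamma|^2)$ by Lemma~\ref{lem:growth}(i). The same holds for $\tilde F$, and $F\tilde F=0$ by \eqref{eq:min}. By Lemma~\ref{lem:carleman} one of the two vanishes identically. Liouville's theorem proves the claim.

\smallskip
\emph{Claim 2: it is the same pair for all $x$.}

\emph{Proof of Claim 2.} Suppose $p(x,\cdot)$ and $q(x,\cdot)$ are polynomials. By Lemma~\ref{lem:Z} we have $q\not\equiv0$ and $\deg q<\deg p$. Since $\tilde p\ge1$ on the positive axis, \eqref{eq:asymp} forces
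\begin{equation}\label{eq:degrees}
\deg p=1,\qquad\deg q=0,\qquad\tilde p(x,\gamma)\text{ is bounded as }\gamma\to+\infty .
\end{equation}
For $\gamma>0$ we have $0<2\gamma\tilde\phi(y)\le\tilde p(y-)$. Gronwall's inequality then gives
\[
1\le\frac{\tilde p(x'',\gamma)}{\tilde p(x',\gamma)}\le e^{\lambda^+((x',x''])},\qquad x'<x'' .
\]
So $\tilde p(x',\gamma)$ is bounded as $\gamma\to+\infty$ for every $x'$. By the mirror image of \eqref{eq:degrees}, the pair $(\tilde p,\tilde q)$ is then polynomial at no point that is not an atom. With Claim 1 this proves Claim 2.

\smallskip
By symmetry we may assume that \eqref{eq:degrees} holds at all points that are not atoms. Then $q$ and $\phi=(p-q)/(2\gamma)$ do not depend on $\gamma$. Their values at $\gamma=0$ are $q=1$ and $\phi=S/w=1/h$. The last equation in \eqref{eq:system} becomes $0=2\gamma\,dx-2\gamma h^{-1}\,d\lambda^+$. Hence $\lambda^+=h\,dx$, that is, $\rho=r_+\,dx$.
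\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:decay} and its mirror image show that $r_+$ and $r_-$ give $\sigma(L)=\{0\}$ whenever they are non-negative. So (iii) implies (ii), which trivially implies (i). The statement on limit points follows from Lemma~\ref{lem:limit} and Proposition~\ref{prop:rigid}. Limit points are positive measures, so (i) implies $r_+\ge0$ or $r_-\ge0$, which is (iii). For the last assertion take a constant sequence $r_n=r$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Gaussian distribution}

For the standard Gaussian, $r_+(x)=h(x)-(x\vee0)$ is bounded by $\sqrt{2/\pi}$. It decays like $1/x$ at $+\infty$ and like $w(x)$ at $-\infty$, and $r_-(x)=r_+(-x)$.

\begin{proposition}\label{prop:gauss}
For the standard Gaussian target and $r=r_\pm$,
\[
\|P(t)-\Pi\|=\exp\big(-t^2/16+O(t)\big)\qquad\text{as }t\to\infty .
\]
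Every other admissible intensity has a finite spectral gap. For every unit speed sampler the distance is at least $\exp(-t^2/8-O(\log t))$.
\end{proposition}

\begin{proof}
The upper bound is \eqref{eq:intro}. For the lower bound let $I=[t/4,t/4+1]$, and choose $f$ with $f_0=0$ such that $v^+=-v^-$ is the indicator of $I$. For $x,z\in I$ and $y=(x+z-t)/2$ we have $y=-t/4+O(1)$. Since $a(x)=|x|+O(1)$, it follows that $a(y)\Gamma(y,x)\Gamma(y,z)=\exp(-t^2/16+O(t))$. For large $t$ the shift term of $v_t^-$ in \eqref{eq:explicit} vanishes on $I$, and the lower bound follows. The other two statements are Theorem~\ref{thm:main} and \eqref{eq:speed} with $b=-t/2$.
\end{proof}

The time needed for accuracy $\varepsilon$ is thus asymptotic to $4\sqrt{\log(1/\varepsilon)}$. This is optimal among admissible zigzag processes, and within a factor $\sqrt2$ of the limit for all unit speed samplers.

\subsection{Symmetric targets}

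The optimal intensities break the symmetry of the target, and this cannot be avoided.

\begin{corollary}
If Assumption~\ref{ass:tails} holds and $U$ is even, then $\kappa$ is bounded on the set of even admissible intensities.
\end{corollary}

\begin{proof}
Otherwise, by Theorem~\ref{thm:main}, one of $r_\pm$ is non-negative and even; by symmetry say $r_+$. Near $-\infty$ it equals $h$, which is integrable there. Near $+\infty$ it equals $(\log h)'$, which is not integrable because $h\ge U'\to\infty$.
\end{proof}

Unimodality is not enough for an unbounded gap. Let $\nu$ be the equal mixture of $N(0,1)$ and $N(0,\varepsilon^2)$. It is symmetric and unimodal, and satisfies Assumption~\ref{ass:tails}. As $\varepsilon\to0$ we have $h(0)\to\infty$ while $h(1)$ stays bounded. So for small $\varepsilon$ neither $S$ nor $G$ is log-concave, and the gap is bounded over all admissible intensities.

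\subsection{Higher dimensions}

For a product target the coordinates of the zigzag process in $\R^d$ are independent, and $\|P(t)-\Pi\|$ is the maximum of the one-dimensional norms. So \eqref{eq:intro} holds in every dimension. Write $\delta(t)=3(1+t^2/8)e^{-t^2/16}$ and consider the standard Gaussian in $\R^d$.

Start from the uniform law on $[-1,1]^d\times\{-1,+1\}^d$. The $\chi^2$ divergence at time $t$ is at most $(1+C\delta(t)^2)^d-1$. Hence the process has mixed at time $(1+o(1))\sqrt{8\log d}$, whereas a finite gap gives a bound of order $\log d$. No process whose coordinates have speed at most one can mix before time $(1-o(1))\sqrt{2\log d}$, because until then it is confined to a cube of negligible measure.

The effect is stable under perturbations that destroy the product structure. Let the potential be $|x|^2/2+U_1(x)$, where $U_1\in C^1(\R^d)$ is bounded and $|\partial_iU_1|\le\varepsilon$ for all $i$. Let $\lambda^\pm$ be the Gaussian rates \eqref{eq:hazardrates}, and flip coordinate $i$ at rate
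\[
\lambda^{\theta_i}(x_i)+\big(\theta_i\partial_iU_1(x)\vee0\big).
\]
This is a zigzag process for the perturbed target, and its rates involve no integral of that target. In the Gaussian $L^2$ space, whose norm is equivalent to that of the target, the generator has changed by an operator of norm at most $2d\varepsilon$. So on the quotient by the constants the semigroup has norm at most $\delta(t)+e^{2d\varepsilon t}-1$. Taking $t=4\sqrt{\log(1/(d\varepsilon))}$ shows that the rate of convergence is at least
\[
\big(\tfrac14-o(1)\big)\sqrt{\log(1/(d\varepsilon))}\qquad\text{as }d\varepsilon\to0 .
\]

\section{Discussion}\label{sec:discussion}

\subsection{Comparison to hypocoercivity and lifts}

Eberle and L\"orler \cite{EL24} proved that a lift of a reversible diffusion, such as the zigzag process, improves the relaxation time by at most a square root. The relaxation time is the time at which $\|P(t)-\Pi\|$ has dropped to a fixed constant. Theorem~\ref{thm:decay} shows that there is no corresponding bound on the spectral gap. For the Gaussian, the square root improvement instead extends to all accuracies: the overdamped Langevin diffusion needs time $\log(1/\varepsilon)$, and the optimal zigzag process needs $4\sqrt{\log(1/\varepsilon)}$.

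The estimates of \cite{ADNR21,LW22,EGHLM25,LL26} use a refreshment that is constant or bounded below. They apply in all dimensions, which our exact results do not. Under Assumption~\ref{ass:tails}, however, Theorem~\ref{thm:main} shows that such a refreshment always has a finite gap.

\subsection{Comparison to optimal damping}\label{sec:wave}

The pencil \eqref{eq:pencil} is that of the damped wave equation $\partial_t^2u+a\,\partial_tu+B^\star Bu=0$. Choosing $r$ is therefore an optimal damping problem in the sense of Cox and Zuazua \cite{CZ94}, on the whole line and with the constraint $a\ge|U'|$. Castro and Cox \cite{CC01} showed that for a string on $(0,1)$ the singular damping $a=2/x$ extinguishes all solutions in finite time; see also \cite{FHS20}. This is the damping that \eqref{eq:rpm} formally produces for the uniform density. In classical terms, the rates \eqref{eq:hazardrates} make one of the two Laplace invariants of the wave equation vanish. We know of no earlier counterpart of the converse, Theorem~\ref{thm:main}.

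\subsection{Open questions}

When condition (iii) of Theorem~\ref{thm:main} fails, we have determined the finite supremum of the gap only in the situation of Corollary~\ref{cor:real}. The converse uses the tails through the order of growth in Lemma~\ref{lem:carleman}, and we do not know whether it holds for all superexponential tails. The optimal refreshment for general targets in higher dimensions is also open.

\appendix
\section{Technical lemmas}

\subsection{Growth of the solutions of \eqref{eq:volterra}}

\begin{lemma}\label{lem:growth}
Suppose Assumption~\ref{ass:tails} and \eqref{eq:decayrho} hold, and let $x_0$ not be an atom of $\rho$. Write $Y(\gamma)=|p(x_0,\gamma)|+|q(x_0,\gamma)|$ and $s=(-\Re\gamma)\vee0$. There are constants $C$ and $N$ with the following properties.
\begin{itemize}
\item[(i)] $Y(\gamma)\le C(1+|\gamma|)^Ne^{Cs^2}$ for all $\gamma\in\C$.
\item[(ii)] If all atoms of $\rho$ have mass less than one, then $Y(\gamma)\le C(1+|\gamma|)^N$ whenever $|q(x_0,\gamma)|\le2|p(x_0,\gamma)|$.
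\end{itemize}
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $\gamma$ and may change from line to line. By conjugation we may assume $\Im\gamma\ge0$. Put
\[
z(x):=2\gamma+U'(x)+\i,\qquad\eta:=z\phi-p ,
\]
so that $|z|\ge1\vee|\Re z|$. Then \eqref{eq:system} becomes
\begin{equation}\label{eq:diag}
dp=-(p+\eta)\,d\alpha,\qquad d\eta=z\eta\,dx+(p+\eta)(d\alpha+b\,dx),
\end{equation}
where $d\alpha=2\gamma z^{-1}\,d\lambda^-$ and $b=U''/z-\i$. The function $p+\eta=z\phi$ is continuous, so the products with measures are unambiguous. Moreover $|b|\le C_0$ for a constant $C_0$, and $(p,\eta)\to(1,0)$ as $x\to\infty$. For $x_0\le x<x'$, Gronwall's inequality gives
\begin{equation}\label{eq:gronwall}
(|p|+|\eta|)(x)\le(|p|+|\eta|)(x')\exp\Big(\int_x^{x'}\big[(-\Re z\vee0)+C_0\big]\,dy+2|\alpha|([x,x'))\Big).
\end{equation}

\emph{Claim 1: for $x\ge x_0$ and every interval $J\subset[x,x+1]$,}
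\begin{equation}\label{eq:alpha}
|\alpha|(J)\le\frac C{1+|x|}+\frac C{\inf_J|z|},\qquad\text{\emph{and}}\qquad|\alpha|([x_0,\infty))\le C\log(2+|\gamma|).
\end{equation}

\emph{Proof of Claim 1.} The first bound follows from \eqref{eq:decayrho} and $|2\gamma/z|\le1+(1+|U'|)/|z|$. For the second, divide $[x_0,\infty)$ into unit intervals. For $x\ge C_1(1+|\gamma|)$ with $C_1$ large we have $|z|\ge cx$. These intervals contribute at most $C|\gamma|\sum_{n\ge C_1(1+|\gamma|)}n^{-2}\le C$. There remain $O(1+|\gamma|)$ intervals. Since $U''\ge m$ for large $x$, at most $Cj$ of them satisfy $\inf|z|\le j$, for any $j\ge1$. Summing the first bound over them proves the claim.

\smallskip
Fix a large constant $K$ and a point $X>\max(K,x_*,x_0)$. As $U'$ is increasing on $[X,\infty)$, this half-line splits into consecutive intervals $I_1,I_2,I_3$, closed on the left and open on the right, on which
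\[
\Re z\le-K,\qquad|\Re z|\le K,\qquad\Re z\ge K,
\]
respectively. The first two may be empty. The length of $I_2$ is at most $2K/m$, and that of $I_1$ is at most $Cs$. By \eqref{eq:alpha} we can choose $K\ge1$, independently of $\gamma$, such that $|\alpha|(J)+C_0/K\le1/20$ for all intervals $J$ of length at most one in $I_1$ or $I_3$.

\smallskip
\emph{Claim 2: move to the right in $I_1$, or to the left in $I_3$, from a point where $|\eta|\le|p|$. Then $|\eta|\le4|p|$ all the way, and $|p|$ increases or decreases by a factor of at most $C(1+|\gamma|)^N$.}

\emph{Proof of Claim 2.} Consider a step $J$ of length at most one, starting at a point $x'$ where $|\eta|\le|p|$. Let $D$ be the supremum of $|p|+|\eta|$ over the step, end points included. In the stated direction the term $z\eta\,dx$ in \eqref{eq:diag} is contracting. Variation of constants gives, along the step,
\[
|p(x)-p(x')|\le|\alpha|(J)D,\qquad|\eta(x)|\le e^{-K|x-x'|}|\eta(x')|+D/20 .
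\]
Hence $D\le2|p(x')|+D/10$, so $D\le3|p(x')|$ and
\[
|p(x)/p(x')-1|\le3|\alpha|(J)\le3/20 .
\]
This gives $|\eta|\le4|p|$ along the step. At the end of a step of length one we have $|\eta|\le(e^{-1}+3/20)|p(x')|\le|p|$, so the argument can be repeated. In total $\log|p|$ changes by at most $C|\alpha|([x_0,\infty))$. Now apply Claim 1.

\smallskip
\emph{Proof of (i).} Apply Claim 2 in $I_3$, starting so far to the right that $|\eta|\le|p|\le2$. Then apply \eqref{eq:gronwall} on $I_2$. This gives
\begin{equation}\label{eq:endI1}
|p|+|\eta|\le C(1+|\gamma|)^N\qquad\text{at the right end point of }I_1,
\end{equation}
where this point is understood to be $X$ if $I_1$ is empty. The remaining interval, back to $x_0$, has length at most $C(1+s)$, and on it $-\Re z\le C(1+s)$. Use \eqref{eq:gronwall} once more, together with $|q|\le(1+2|\gamma|)(|p|+|\eta|)$.

\smallskip
\emph{Proof of (ii).} By (i) we may assume that $s$ is larger than any fixed constant. We may also assume $p(x_0)\ne0$, since otherwise $Y=0$. Let $(\hat p,\hat q,\hat\eta)=(p,q,\eta)/p(x_0)$, so that $|\hat q(x_0)|\le2$. On $[x_0,X]$, by \eqref{eq:system},
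\begin{align*}
\hat p(x)&=1+\int_{[x_0,x)}(\hat q-\hat p)\,d\lambda^-,\\
\hat q(x)&=e^{2\gamma(x-x_0)}\hat q(x_0)+\int_{[x_0,x)}e^{2\gamma(x-y)}(\hat q-\hat p)(y)\,d\lambda^+(y).
\end{align*}
Gronwall's inequality bounds $\hat p$ and $\hat q$ on $[x_0,X]$, uniformly in $\gamma$. By dominated convergence, $\hat q(x)\to0$ for each $x\in(x_0,X]$ as $s\to\infty$, uniformly in $\Im\gamma$. Since $x_0$ is not an atom, also $\int_{[x_0,X)}|\hat q|\,d\lambda^-\to0$. Therefore $\hat p$ converges to the solution of $\hat p(x)=1-\int_{[x_0,x)}\hat p\,d\lambda^-$. That is,
\[
\hat p(X)\to e^{-\lambda^-_c([x_0,X))}\prod_{x_0\le y<X}\big(1-\rho(\{y\})\big)>0,
\]
where $\lambda_c^-$ is the non-atomic part of $\lambda^-$. Furthermore
\[
\hat\eta(X)=-\hat q(X)+\frac{U'(X)+\i}{2\gamma}\big(\hat p(X)-\hat q(X)\big)\to0 .
\]
So for large $s$ we have $|p(x_0)|\le C|p(X)|$ and $|\eta(X)|\le|p(X)|$. Claim 2 in $I_1$ and \eqref{eq:endI1} now give $Y\le3|p(x_0)|\le C(1+|\gamma|)^N$.
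\end{proof}

\subsection{Subharmonic functions with disjoint supports}

The next lemma is proved by Carleman's method \cite{Car33}, in the form used in \cite{ACF84}. A dichotomy of the same kind underlies the ordering theorem of de Branges \cite{dB68}. Here the symmetry under conjugation is what allows quadratic growth.

\begin{lemma}\label{lem:carleman}
Let $F_1,F_2$ be non-negative, locally Lipschitz, subharmonic functions on $\C$ with $F_1F_2=0$. Suppose that both vanish on $\Re\gamma\ge0$, are invariant under complex conjugation, and are $O(1+|\gamma|^2)$. Then one of them vanishes identically.
\end{lemma}

\begin{proof}
Suppose neither does. For large $t$ the energies $D_j(t)=\int_{|\gamma|<t}|\nabla F_j|^2$ are positive. By the maximum principle both sets $\{F_j>0\}$ then meet the circle $|\gamma|=t$. Let $t\vartheta_j(t)$ be the length of a longest arc of this circle on which $F_j>0$. Subharmonicity, and Wirtinger's inequality on each arc, give for almost every $t$
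\[
D_j(t)\le\int_{|\gamma|=t}F_j\,\partial_nF_j\le\frac{t\vartheta_j(t)}{2\pi}\int_{|\gamma|=t}|\nabla F_j|^2=\frac{t\vartheta_j(t)}{2\pi}D_j'(t).
\]

The two longest arcs are disjoint and lie in the open left half-circle. At least one of them avoids the point $-t$, and its reflection in the real axis is disjoint from both. So $\vartheta_1+2\vartheta_2\le\pi$ or $2\vartheta_1+\vartheta_2\le\pi$. In either case the Cauchy--Schwarz inequality gives
\[
\frac\pi{\vartheta_1}+\frac\pi{\vartheta_2}\ge(1+\sqrt2)^2>5 .
\]
Thus $(\log D_1D_2)'\ge10/t$, and $D_1(t)D_2(t)\ge ct^{10}$ for large $t$. On the other hand, Caccioppoli's inequality gives $D_j(t)\le C\sup_{|\gamma|\le2t}F_j^2\le Ct^4$. This is a contradiction.
\end{proof}

\end{document}
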